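\documentclass[preprint,10pt]{elsarticle}

\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{amsthm}
\usepackage{a4wide}
\usepackage{hyperref}

\journal{}

\theoremstyle{plain}
  \newtheorem{thm}{Theorem}[section]
  \newtheorem{lem}[thm]{Lemma}
  \newtheorem{prop}[thm]{Proposition}
  \newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
  \newtheorem{defn}[thm]{Definition}
  \newtheorem{exmp}[thm]{Example}
  \newtheorem{rem}[thm]{Remark}

\renewcommand{\phi}{\varphi}
\newcommand{\rto}{\nrightarrow}
\newcommand{\bv}{\bigvee}
\newcommand{\bw}{\bigwedge}
\newcommand{\sV}{{\sf V}}
\newcommand{\sW}{{\sf W}}
\newcommand{\sB}{{\sf B}}
\newcommand{\sP}{{\sf P}}
\newcommand{\sk}{{\sf k}}
\newcommand{\bbP}{\mathbb{P}}
\newcommand{\bbS}{\mathbb{S}}
\newcommand{\bbT}{\mathbb{T}}
\newcommand{\Set}{{\bf Set}}
\newcommand{\Rel}{\text{-}{\bf Rel}}
\newcommand{\hT}{\hat{T}}
\newcommand{\hL}{\hat{L}}
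\newcommand{\FT}{\mathfrak{T}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\DeclareMathOperator{\supp}{supp}

\begin{document}

\begin{frontmatter}

\title{Distributive Laws for All Quantales Come from Operads}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A monad induced by an operad distributes over every commutative monad on $\Set$, and hence over the discrete presheaf monad of every commutative quantale $\sV$. We prove the converse, with no hypothesis on the rank of the monad, on the monotonicity of the laws, or on their dependence on $\sV$. Likewise, a set functor extends to the category of $\sV$-relations for every commutative $\sV$ precisely when it is analytic. We also solve the corresponding problems for the class of all frames and for the class of all quantales. The proof uses Boolean algebras that collapse cardinals, together with a classification of all extensions of finitary functors over the quantales of Lawvere and \L ukasiewicz, which turn out to be given by optimal transport. As a consequence, no monad of infinitary nature has a flat associative lax extension for every $\sV$. For the \L ukasiewicz quantale we show that the ultrafilter monad is terminal among the non-trivial affine monads that have one.
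\end{abstract}

\end{frontmatter}

\section{Introduction}

A {\em distributive law} $\lambda:TS\to ST$ of a monad $\bbT$ over a monad $\bbS$ on $\Set$, as defined by Beck \cite{Beck}, amounts to an extension of $\bbT$ to the Kleisli category of $\bbS$. The standard examples follow one recipe. In order to multiply a list of formal sums, or a list of subsets, one picks a member of each entry in all possible ways:
$$(A_1,\dots,A_n)\mapsto\{(x_1,\dots,x_n)\mid x_i\in A_i\}.$$
Manes and Mulry \cite{ManesMulry} showed that the recipe works whenever $\bbS$ is {\em commutative} \cite{Kock} and $\bbT$ is presented by {\em linear} equations, in which every variable occurs exactly once on each side. These monads $\bbT$ are the ones induced by {\em operads}. At the level of functors, the recipe extends each of Joyal's {\em analytic} functors \cite{Joyal} to the Kleisli category of each commutative monad \cite{MPS}. That this particular recipe needs linearity has been known since Gautam \cite{Gautam}; see also \cite{PRSW}. However, a law need not come from the recipe, and a non-linear theory may well distribute over a given commutative monad: semilattices distribute over $\mathbb F_2$-vector spaces, with Boolean rings as the result. The known no-go theorems \cite{VaraccaWinskel,KlinSalamanca,ZwartMarsden} do exclude arbitrary laws, but for particular pairs of monads or under syntactic hypotheses. Is there any monad, other than those given by operads, that distributes over all commutative monads?

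This question is a basic one for {\em Monoidal Topology} \cite{MonTop}, which joins Barr's description of topological spaces \cite{Barr} with Lawvere's description of metric spaces \cite{Lawvere}. Its parameters are a monad $\bbT$ and a quantale $\sV$, and Tholen \cite{Tholen} takes as the primary link between them a lax distributive law of $\bbT$ over the discrete presheaf monad $\bbP_{\sV}$. His examples fall into two groups. The identity and the list monad distribute strictly, for all commutative $\sV$. The monads of topological interest distribute laxly, and for the ultrafilter monad $\sV$ is assumed to be completely distributive. Much of the theory needs the corresponding lax extension to be {\em associative} \cite{MonTop,HofmannSeal}. For a flat extension this means that all laws except the unit law for $\bbT$ hold strictly, so that one has a {\em weak distributive law} in the sense of \cite{Garner}. One would therefore like to have a monad of topological nature that distributes, at least weakly, for every choice of $\sV$. The strongest general result that we know of concerns the single quantale $\sV={\sf 2}$: Goncharov, Hofmann, Nora, Schr\"oder and Wild \cite{GHNSW} prove that an accessible functor extends to relations if, and only if, it preserves weak pullbacks, and that it then does so uniquely.

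In this paper we answer the question in full. The main result, Theorem \ref{monads}, says that {\em a monad on $\Set$ distributes over every commutative monad if, and only if, it is induced by an operad}. It suffices to test the monads $\bbP_{\sV}$ and, for non-trivial $\bbT$, to ask for weak laws only. The monad may be without rank, and the laws for different $\sV$ need not be related to each other in any way. Similarly, {\em a set functor extends to $\sV$-relations for all commutative $\sV$ if, and only if, it is analytic} (Theorem \ref{functors}). The same two theorems settle the problem when $\sV$ ranges over all frames, where one obtains the finitary weakly cartesian monads, and when it ranges over all quantales, where only the monads $X\mapsto A\times X+E$ remain. The latter are therefore the only monads that distribute over every monad. In the other direction, a quantale must be commutative as soon as the list monad distributes over its presheaf monad (Proposition \ref{list}).

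The proof has two independent parts. In Section 3 we use the Boolean algebras that collapse a cardinal $\kappa$ to $\omega$. In their categories of relations $\kappa$ is a retract of $\omega$. Every extension preserves this retraction, and a counting argument then forces the functor to be finitary. In Section 4 we show that an extension of a finitary functor over an integral quantale is always given by Hofmann's formula \cite{Hofmann}. This lets us determine, in Section 5, all such extensions over Lawvere's quantale $[0,\infty]$ and over the \L ukasiewicz quantale $[0,1]$. Each of them is an optimal transport cost for a natural assignment of masses to the variables of a term. Over $[0,1]$ every variable must have mass at least $1$, which bounds the number of variables and makes the functor analytic. Section 6 combines the two parts.

For topology the outcome is that the restrictions on $\sV$, or else the laxness of the laws, cannot be avoided by a better choice of monad. In Section 7 we complement this by showing that, over the \L ukasiewicz quantale, the axioms themselves produce ultrafilters: every monotone weak law for a non-trivial monad with $T1\cong 1$ is given by ultrafilter limits (Theorem \ref{ultra}). That section ends with a chart of the results. Laws that are lax in more than the unit axiom are not classified here.

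Categorical notions are used as in \cite{MonTop}, and set-theoretic ones as in \cite{Jech}.

\section{Distributive laws and extensions to quantale-valued relations}

Let $\bbS$ be a monad on $\Set$, and let $f\mapsto f_\circ$ denote the canonical functor into its Kleisli category $\Set_{\bbS}$. An {\em extension} of a functor $T:\Set\to\Set$ to $\Set_{\bbS}$ is an endofunctor $\hT$ of $\Set_{\bbS}$ that agrees with $T$ on objects and satisfies $\hT(f_\circ)=(Tf)_\circ$ for all maps $f$. Extensions correspond bijectively to the natural transformations $TS\to ST$ that are compatible with the unit and the multiplication of $\bbS$. For a monad $\bbT=(T,m,e)$ one considers two further conditions, for all Kleisli morphisms $r$ from $X$ to $Y$:

\medskip
\begin{tabular}{llr}
(M) & $(m_Y)_\circ\circ\hT\hT r=\hT r\circ(m_X)_\circ$ & \qquad\qquad($\bbT$-multiplication law);\\
(U) & $(e_Y)_\circ\circ r=\hT r\circ(e_X)_\circ$ & ($\bbT$-unit law).
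\end{tabular}
\medskip

\noindent Distributive laws of $\bbT$ over $\bbS$ correspond to the extensions satisfying (M) and (U), and weak distributive laws to those satisfying (M); see \cite{Beck,Garner}. We say accordingly that $\bbT$ {\em distributes}, or {\em distributes weakly}, over $\bbS$. The monad $\bbT$ is {\em non-trivial} if all maps $e_X$ are injective. This excludes only the two monads for which no $TX$ has more than one element.

Quantales $\sV=(\sV,\otimes,\sk)$ are unital, with $\sk\neq\bot$, but not necessarily commutative. One calls $\sV$ {\em integral} if $\sk=\top$. Frames are regarded as quantales with $\otimes=\wedge$. The {\em discrete presheaf monad} $\bbP_{\sV}$ has $\sP_{\sV}X=\sV^X$ and sends $f:X\to Y$ to the map $f_!$ with
$$(f_!\phi)(y)=\bv_{f(x)=y}\phi(x).$$
It is commutative when $\sV$ is. Its Kleisli category is the category $\sV\Rel$ of sets and $\sV$-{\em relations} $r:X\rto Y$, that is, maps $X\times Y\to\sV$, composed by
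$$(r'\circ r)(x,z)=\bv_{y}r(x,y)\otimes r'(y,z)$$
and ordered pointwise. The {\em graph} $f_\circ$ has the value $\sk$ at the pairs $(x,f(x))$ and $\bot$ elsewhere. Its transpose $f^\circ:Y\rto X$ is right adjoint to $f_\circ$. For $\phi\in\sV^X$ we write $[\phi]:X\rto X$ for the relation with $[\phi](x,x)=\phi(x)$ and value $\bot$ off the diagonal. An extension to $\sV\Rel$ is {\em monotone} if it preserves the order. Up to the direction in which relations are written, a flat associative lax extension of $\bbT$ in the sense of \cite{MonTop} is a monotone extension satisfying (M) and a lax form of (U).

A commutative square $f\cdot p=g\cdot q$ in $\Set$ is a {\em weak pullback} if its comparison map to the pullback is surjective or, equivalently, if
\begin{equation}\label{wpb}
q_\circ\circ p^\circ=g^\circ\circ f_\circ .
\end{equation}
A functor {\em satisfies BC} if it preserves weak pullbacks, and a natural transformation is {\em weakly cartesian} if its naturality squares are weak pullbacks. A functor $T$ satisfying BC preserves injections, inverse images and finite intersections, and we then regard $TA$ as a subset of $TX$ whenever $A\subseteq X$. A functor $T$ is {\em finitary} if every $t\in TX$ is in the image of $TA$ for some finite $A\subseteq X$. If $T$ is finitary and satisfies BC, there is a least such $A$, the {\em support} of $t$, and preservation of inverse images gives
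\begin{equation}\label{suppf}
\supp Tf(t)=f(\supp t).
\end{equation}
If, in addition, $T$ carries a monad structure with $m$ weakly cartesian, then $m(\FT)\in TA$ is equivalent to $\FT\in TTA$, so that
\begin{equation}\label{suppm}
\supp m(\FT)=\bigcup_{t\in\supp\FT}\supp t
\end{equation}
for all $\FT\in TTX$. Similarly, $\supp e(x)=\{x\}$ when $e$ is weakly cartesian.

A functor is {\em analytic} if it has the form
$$TX\cong\coprod_{n\geq0}O_n\times_{S_n}X^n$$
for a sequence of $S_n$-sets $O_n$; equivalently, if it is a coproduct of functors $X\mapsto X^n/H$, with $H$ a subgroup of the symmetric group $S_n$. When $(O_n)$ is a (symmetric) operad, $T$ carries the monad {\em induced} by it. We use the following two known results.

\begin{prop}[\cite{Joyal,Weber,SZ}]\label{operad}
A monad $\bbT=(T,m,e)$ on $\Set$ is induced by an operad if, and only if, $T$ is analytic and $m$ and $e$ are weakly cartesian.
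\end{prop}

\begin{prop}[\cite{ManesMulry,MPS}]\label{sufficient}
An analytic functor extends to $\Set_{\bbS}$ for every commutative monad $\bbS$, and a monad induced by an operad distributes over every commutative monad. If $O_n=\emptyset$ for all $n\geq2$, commutativity is not needed.
\end{prop}

\begin{proof}
We recall the reason. For commutative $\bbS$, the cartesian product of sets extends to a symmetric monoidal structure on $\Set_{\bbS}$. The functor $(-)_\circ$ is a left adjoint, so $TX$ is also the colimit $\coprod_nO_n\times_{S_n}X^{\otimes n}$ formed in $\Set_{\bbS}$, and this expression is functorial in Kleisli morphisms. For an operad, $m$ and $e$ are induced on these colimits by the coherence isomorphisms between tensor powers, which are natural. If $O_n=\emptyset$ for $n\geq 2$, only coproducts are involved.
\end{proof}

\section{Detecting finitary functors by collapsing cardinals}

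For an infinite cardinal $\kappa$, let $\sB_\kappa$ be the complete Boolean algebra of regular open subsets of the product $\kappa^\omega$ of discrete spaces. This is the algebra used in forcing to collapse $\kappa$ to $\omega$. We need only that each of its non-zero elements contains a basic clopen set $N_\sigma$, given by a finite sequence $\sigma$ in $\kappa$, and that there are $\kappa$ such sequences.

\begin{lem}\label{collapse}
If $T$ extends to $\sB_\kappa\Rel$, then $|T\kappa|\leq\kappa\cdot|T\omega|$.
\end{lem}

\begin{proof}
Define $i:\kappa\rto\omega$ and $p:\omega\rto\kappa$ by
$$i(\alpha,n)=p(n,\alpha)=\{g\in\kappa^\omega\mid g(n)=\alpha\}.$$
For $\alpha\neq\beta$ the sets $i(\alpha,n)$ and $p(n,\beta)$ are disjoint, while $\bigcup_n i(\alpha,n)$ is dense. Hence $p\circ i=1_\kappa$, and therefore $\hT p\circ\hT i=1_{T\kappa}$. For every $t\in T\kappa$ we can thus choose $s\in T\omega$ and $\sigma$ with
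$$N_\sigma\leq\hT i(t,s)\wedge\hT p(s,t).$$
If $t$ and $t'$ receive the same pair $(s,\sigma)$, then $N_\sigma\leq\hT i(t,s)\wedge\hT p(s,t')\leq 1_{T\kappa}(t,t')$, so that $t=t'$.
\end{proof}

The next lemma uses almost disjoint families in the manner of Koubek \cite{Koubek}.

\begin{lem}\label{growth}
If $T$ is not finitary, then $|T\kappa|>\kappa$ for arbitrarily large cardinals $\kappa$.
\end{lem}

\begin{proof}
Let $\nu$ be the least cardinal for which some $t\in T\nu$ does not come from a finite subset. Then $\nu$ is infinite and, by minimality, $t$ does not come from any subset of cardinality less than $\nu$. Let $\theta$ be the cofinality of $\nu$, and choose $l:\nu\to\theta$ such that $\{x\mid l(x)<i\}$ has cardinality less than $\nu$ for every $i<\theta$. There are arbitrarily large strong limit cardinals $\kappa>\nu$ of cofinality $\theta$. For each of them, $\kappa^{<\theta}=\kappa$, and $\kappa^\theta>\kappa$ by K\"onig's theorem.

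The set $Y$ of pairs $(x,\sigma)$ with $x\in\nu$ and $\sigma:l(x)+1\to\kappa$ has cardinality $\kappa$. Every $b:\theta\to\kappa$ gives a map
$$j_b:\nu\to Y,\quad x\mapsto(x,\,b|_{l(x)+1}).$$
We claim that the elements $Tj_b(t)$ are pairwise distinct. Suppose that $b(i)\neq b'(i)$ but $Tj_b(t)=Tj_{b'}(t)$. Let $q:Y\to\nu$ send $j_b(x)$ to $x$ and all other points to $0$. Then $t=T(q\cdot j_b)(t)=T(q\cdot j_{b'})(t)$. But $q\cdot j_{b'}$ takes its values in $\{x\mid l(x)<i\}\cup\{0\}$, a set of cardinality less than $\nu$. This is a contradiction, and so $|TY|\geq\kappa^\theta>\kappa$.
\end{proof}

\begin{thm}\label{finitary}
A functor that extends to $\sB_\kappa\Rel$ for every infinite cardinal $\kappa$ is finitary.
\end{thm}

\begin{proof}
Otherwise Lemma \ref{growth} gives an infinite $\kappa\geq|T\omega|$ with $|T\kappa|>\kappa$, contrary to Lemma \ref{collapse}.
\end{proof}

\begin{exmp}\label{noultra}
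Let $\kappa=2^{2^{\aleph_0}}$. The power set, the filter and the ultrafilter functor all satisfy $|T\omega|\leq\kappa<|T\kappa|$. Hence none of them has an extension to $\sB_\kappa\Rel$, monotone or not. By contrast, the power set monad distributes laxly over $\bbP_{\sV}$ for every $\sV$; see \cite[Section 4]{Tholen}.
\end{exmp}

\section{Extensions versus topological theories}

We first show that monotonicity is automatic for finitary functors. For $\sV={\sf 2}$ this is contained in \cite{GHNSW}, whose idea of comparing a section with the converse of a projection we follow.

\begin{prop}\label{monotone}
For every quantale $\sV$, every extension of a finitary functor to $\sV\Rel$ is monotone.
\end{prop}

\begin{proof}
Let $\rho:X\times\omega\to X$ be the projection and $\iota(x)=(x,0)$. We claim that $(T\iota)_\circ\leq\hT(\rho^\circ)$. Fix $t\in TX$. From $\rho_\circ\circ\rho^\circ=1_X$ one obtains
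$$\bv_{T\rho(s)=t}\hT(\rho^\circ)(t,s)=\sk.$$
Each $s$ occurring here comes from a finite set $A\subseteq X\times\omega$. Choose a surjection $u:X\times\omega\to X\times\omega$ with $\rho\cdot u=\rho$ that agrees with $\iota\cdot\rho$ on $A$. Then $Tu(s)=T\iota(t)$ and $u_\circ\circ\rho^\circ=\rho^\circ$. Hence $(Tu)_\circ\circ\hT(\rho^\circ)=\hT(\rho^\circ)$, which gives $\hT(\rho^\circ)(t,s)\leq\hT(\rho^\circ)(t,T\iota(t))$. Taking the join over $s$ proves the claim.

Now let $r\leq r':X\rto Y$. Define $R:X\times\omega\rto Y$ by $R((x,0),y)=r(x,y)$, and $R((x,n),y)=r'(x,y)$ for $n>0$. Then $R\circ\iota_\circ=r$ and $R\circ\rho^\circ=r'$, so that
$$\hT r=\hT R\circ(T\iota)_\circ\leq\hT R\circ\hT(\rho^\circ)=\hT r'.\qedhere$$
\end{proof}

\begin{lem}\label{BC}
Let $\hT$ be a monotone extension of $T$ to $\sV\Rel$. Then $\hT(f^\circ)=(Tf)^\circ$ for all maps $f$, and $T$ satisfies BC. For a monad, {\rm(M)} holds for all $r=f^\circ$ precisely when $m$ is weakly cartesian, and {\rm(U)} holds for all $r=f^\circ$ precisely when $e$ is weakly cartesian.
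\end{lem}

\begin{proof}
A monotone functor preserves the adjunction $f_\circ\dashv f^\circ$, and right adjoints are unique. The other assertions now follow from (\ref{wpb}).
\end{proof}

\begin{defn}\label{theory}
A $\sV$-{\em theory} for a functor $T$ assigns to all $t\in TX$ and $\phi\in\sV^X$ an element $\la t,\phi\ra\in\sV$ such that, for all maps $f$,

\medskip
\begin{tabular}{llr}
1. & $\la t,\sk\ra=\sk,\quad\la t,\phi\otimes\psi\ra=\la t,\phi\ra\otimes\la t,\psi\ra$ & \qquad\qquad(multiplicativity);\\
2. & $\phi\leq\psi\Longrightarrow\la t,\phi\ra\leq\la t,\psi\ra$ & (monotonicity);\\
3. & $\la Tf(s),\psi\ra=\la s,\psi\cdot f\ra$ & (substitution);\\
4. & $\la t,f_!\phi\ra=\bv\{\la s,\phi\ra\mid Tf(s)=t\}$ & (naturality).
\end{tabular}
\medskip

\noindent Here elements of $\sV$ also denote constant functions. For a monad we consider in addition

\medskip
\begin{tabular}{llr}
5. & $\la m(\FT),\phi\ra=\la\FT,\la-,\phi\ra\ra$ & \qquad\qquad\qquad\qquad(multiplication law);\\
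6. & $\la e(x),\phi\ra=\phi(x)$ & (unit law).
\end{tabular}
\end{defn}

By condition 3 one has $\la t,\phi\ra=\xi(T\phi(t))$ for a unique map $\xi:T\sV\to\sV$. In terms of $\xi$, conditions 1--6 are the axioms for a strict topological theory of Hofmann \cite{Hofmann}. The construction in the next theorem is his, and the lax extensions that arise from it were characterized in \cite{ClementinoTholen}; see also \cite[Section 8]{Tholen}. What we need is that, for integral $\sV$, it yields every monotone extension.

\begin{thm}\label{hofmann}
Let $\sV$ be integral, and let $T$ satisfy BC. The monotone extensions of $T$ to $\sV\Rel$ correspond bijectively to the $\sV$-theories for $T$, via $\hT[\phi]=[\la-,\phi\ra]$ and
\begin{equation}\label{formula}
\hT r(s,t)=\bv\{\la w,r\ra\mid w\in T(X\times Y),\ T\pi_1(w)=s,\ T\pi_2(w)=t\}.
\end{equation}
For a monad, $\hT$ satisfies {\rm(M)} if, and only if, $m$ is weakly cartesian and condition {\rm5} holds. It satisfies {\rm(U)} if, and only if, $e$ is weakly cartesian and condition {\rm6} holds.
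\end{thm}

\begin{proof}
Let $\hT$ be a monotone extension. Since $\sV$ is integral, $[\phi]\leq1_X$. Hence $\hT[\phi]\leq1_{TX}$, so that $\hT[\phi]=[\la-,\phi\ra]$ for a unique function $\la-,\phi\ra$. Condition 2 is clear. Conditions 1, 3 and 4 follow, with Lemma \ref{BC}, by applying $\hT$ to
$$[\sk]=1_X,\quad[\psi]\circ[\phi]=[\phi\otimes\psi],\quad f_\circ\circ[\psi\cdot f]=[\psi]\circ f_\circ,\quad f_\circ\circ[\phi]\circ f^\circ=[f_!\phi].$$
Formula (\ref{formula}) comes from the factorization $r=(\pi_2)_\circ\circ[r]\circ\pi_1^\circ$.

Conversely, given a theory, define $\hT$ by (\ref{formula}); it is monotone. If $r=q_\circ\circ[\phi]\circ p^\circ$ for maps $p:Z\to X$ and $q:Z\to Y$, then $r=(p,q)_!\phi$ as a function on $X\times Y$, and condition 4 gives
$$\hT r=(Tq)_\circ\circ[\la-,\phi\ra]\circ(Tp)^\circ .$$
In particular $\hT(f_\circ)=(Tf)_\circ$ and $\hT[\phi]=[\la-,\phi\ra]$. Let $r':Y\rto Y'$ be presented in the same way by $p',q',\phi'$, and let $a,b$ be the projections of the pullback of $q$ and $p'$. Then $r'\circ r$ is presented by $p\cdot a$, $q'\cdot b$ and $\chi=(\phi\cdot a)\otimes(\phi'\cdot b)$. One has $\la w,\chi\ra=\la Ta(w),\phi\ra\otimes\la Tb(w),\phi'\ra$, and by BC the pairs $(Ta(w),Tb(w))$ are all the pairs $(z,z')$ with $Tq(z)=Tp'(z')$. Hence $\hT(r'\circ r)=\hT r'\circ\hT r$.

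Finally, (M) and (U) are stable under composition of relations and always hold for graphs. So it suffices to test them on the relations $f^\circ$, where Lemma \ref{BC} applies, and on the relations $[\phi]$, where they are conditions 5 and 6.
\end{proof}

\begin{rem}\label{rules}
Let $T$ satisfy BC, and let $\sV$ be integral.
\begin{itemize}
\item[(1)] Consider a theory and a subset $A\subseteq X$. If $t\in TA$, then $\la t,\phi\ra$ depends only on $\phi|_A$, by condition 3. If $t\notin TA$ and $\phi=\bot$ outside $A$, then $\la t,\phi\ra=\bot$, by condition 4 for the inclusion.
\item[(2)] In condition 4, the inequality ``$\geq$'' follows from conditions 2 and 3, since $\phi\leq(f_!\phi)\cdot f$. To verify ``$\leq$'' one may use sections. If $t\in TA$ and $g$ is a section of $f$ over $A$, then $s=Tg(t)$ satisfies $Tf(s)=t$ and $\la s,\phi\ra=\la t,\phi\cdot g\ra$.
\end{itemize}
\end{rem}

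\begin{prop}\label{frames}
Let $\sV$ be a frame, and let $T$ be finitary and satisfy BC. Then $T$ extends to $\sV\Rel$. For a monad, the extension can be chosen to satisfy {\rm(M)} when $m$ is weakly cartesian, and also {\rm(U)} when $e$ is.
\end{prop}

\begin{proof}
Put $\la t,\phi\ra=\bw_{x\in\supp t}\phi(x)$. Conditions 1 and 2 are clear, and condition 3 follows from (\ref{suppf}). Since $\supp t$ is finite, $\la t,f_!\phi\ra$ is the join of the elements $\la t,\phi\cdot g\ra$, with $g$ running through the sections of $f$ over $\supp t$. This gives condition 4, by Remark \ref{rules}(2). Conditions 5 and 6 follow from (\ref{suppm}) and from $\supp e(x)=\{x\}$.
\end{proof}

\section{Extensions over the real quantales and optimal transport}

For $\ell\in\{1,\infty\}$, let $\sV_\ell$ be the interval $[0,\ell]$, ordered by $\geq$, with the tensor product $u\oplus v=\min(\ell,u+v)$. Thus $\sV_\infty$ is Lawvere's quantale and $\sV_1$ is the \L ukasiewicz quantale. Both are commutative and integral, with $\sk=0$ and $\bot=\ell$. Whenever we work with them, inequalities refer to the natural order of the reals, so that joins are infima.

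\begin{lem}\label{linear}
Let $h:[0,\ell]\to[0,\ell]$ be monotone and preserve $0$, $\ell$ and $\oplus$. If $h(v_0)<\ell$ for some $v_0>0$, then there is a unique real $c\geq0$ with $h(v)=\min(\ell,cv)$ for all finite $v$. If $\ell=1$, then $c\geq1$.
\end{lem}

\begin{proof}
On $[0,v_0]$ the map $h$ is additive and monotone, hence of the form $v\mapsto cv$. Every finite $v$ is an $n$-fold sum of $v/n\leq v_0$, for large $n$. For $\ell=1$ one obtains $\min(1,c)=h(1)=1$.
\end{proof}

Let $\mathbb M$ be the monad of finitely supported measures, that is, of modules over the semiring of non-negative reals. Let $T$ be finitary and satisfy BC. A natural transformation $\mu:T\to M$ assigns to every $t\in TX$ a measure $\mu_t$ that is concentrated on $\supp t$. We call $\mu$ {\em admissible for} $\sV_1$ if $\mu_t(x)\geq1$ whenever $x\in\supp t$, and we consider every $\mu$ as admissible for $\sV_\infty$. Put
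\begin{equation}\label{integral}
\la t,\phi\ra_\mu=\begin{cases}\ell&\text{if $\phi$ takes the value $\ell$ on $\supp t$,}\\ \min\big(\ell,\ \sum_{x\in\supp t}\mu_t(x)\phi(x)\big)&\text{otherwise.}\end{cases}
\end{equation}
With this pairing, (\ref{formula}) describes $\hT r(s,t)$ as the infimum, over all couplings of $s$ and $t$, of the cost of transport measured by $r$.

\begin{thm}\label{transport}
Let $T$ be finitary. If $T$ extends to $\sV_\ell\Rel$, then $T$ satisfies BC. If $T$ satisfies BC, then its extensions correspond bijectively, via {\rm(\ref{formula})} and {\rm(\ref{integral})}, to the admissible natural transformations $\mu:T\to M$. For a monad, the extension satisfies {\rm(M)} precisely when $m$ is weakly cartesian and $\mu$ preserves the multiplication, and {\rm(U)} precisely when $e$ is weakly cartesian and $\mu$ preserves the unit.
\end{thm}

\begin{proof}
By Proposition \ref{monotone}, Lemma \ref{BC} and Theorem \ref{hofmann}, we have to determine the theories for a finitary $T$ satisfying BC. Consider such a theory.

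We first show that for every $t\in TX$ there is $v>0$ with $\la t,v\ra<\ell$. By condition 3 we may assume that $X=1$. Let $f:\{1,2,\dots\}\to1$ and $\phi(n)=1/n$. Then $f_!\phi=0$, so conditions 1 and 4 provide $s$ with $Tf(s)=t$ and $\la s,\phi\ra<\ell$. Let $v>0$ be a lower bound for $\phi$ on the finite set $\supp s$. Then $\la t,v\ra=\la s,v\ra\leq\la s,\phi\ra<\ell$.

For $x\in\supp t$, let $h_x(v)$ be the value of $\la t,-\ra$ on the function that is $v$ at $x$ and $0$ elsewhere. By Remark \ref{rules}(1), $h_x(\ell)=\ell$, and $\la t,\phi\ra$ is the $\oplus$-sum of the numbers $h_x(\phi(x))$. By the previous paragraph Lemma \ref{linear} applies to $h_x$; let $\mu_t(x)$ be the resulting constant. Then (\ref{integral}) holds. Condition 3, applied to functions with small values, says that $\mu$ is natural, and $\mu$ is admissible by Lemma \ref{linear}.

Conversely, let $\mu$ be admissible. Conditions 1 and 2 for (\ref{integral}) are immediate. For $\ell=1$ one uses here that, as all masses are at least $1$, truncating the values of a function at $1$ does not change its truncated integral. Condition 3 follows from the naturality of $\mu$ and (\ref{suppf}). For condition 4 we may assume, by Remark \ref{rules}(2), that $\la t,f_!\phi\ra_\mu<\ell$. Then $f_!\phi<\ell$ on $\supp t$. So for each $\varepsilon>0$ there is a section $g$ of $f$ over $\supp t$ with $\phi\cdot g\leq f_!\phi+\varepsilon$, and $\la t,\phi\cdot g\ra_\mu$ tends to $\la t,f_!\phi\ra_\mu$ as $\varepsilon\to0$. Clearly $\mu$ is determined by its pairing.

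Finally, let $m$ be weakly cartesian. Condition 5 for functions with small values gives $\mu_{m(\FT)}=\sum_t\mu_{\FT}(t)\mu_t$. Conversely this equation, together with (\ref{suppm}) and the remark on truncation, gives condition 5. If $e$ is weakly cartesian, condition 6 says that $\mu_{e(x)}$ is the Dirac measure at $x$.
\end{proof}

The last step in the following proof is the argument with generic elements familiar from \cite{Joyal}.

\begin{thm}\label{analytic}
A finitary functor extends to $\sV_1\Rel$ if, and only if, it is analytic.
\end{thm}

\begin{proof}
One direction is Proposition \ref{sufficient}. For the other, Theorem \ref{transport} shows that $T$ satisfies BC and has an admissible $\mu$. Write $T=\coprod_{c\in T1}T_c$, where $T_cX$ is the fibre of $TX\to T1$ over $c$. By naturality, the total mass of $\mu_t$ is the same for all $t$ in the component $T_c$. By admissibility it is an upper bound for $|\supp t|$. We may therefore choose $g\in T_c(n)$ with support $n=\{1,\dots,n\}$ such that no element of $T_c$ has a larger support. Put $H=\{\sigma\in S_n\mid T\sigma(g)=g\}$. We claim that the natural map
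$$X^n/H\to T_cX,\quad[a]\mapsto Ta(g),$$
is bijective.

Let $t\in T_cX$. By BC there is $w\in T(n\times X)$ with $T\pi_1(w)=g$ and $T\pi_2(w)=t$. Its support has at most $n$ elements and, by (\ref{suppf}), projects onto $n$. So it is the graph of a map $a:n\to X$. Consequently $w=T(1,a)(g)$, and $t=Ta(g)$.

Now let $Ta(g)=Tb(g)$. By BC there is $w\in T(n\times_Xn)$ both of whose projections are $g$, where $n\times_Xn$ is the pullback of $a$ and $b$. As before, $\supp w$ is the graph of a map $\sigma$, which is now a permutation with $b\cdot\sigma=a$. From $w=T(1,\sigma)(g)$ one obtains $T\sigma(g)=g$, so that $[a]=[b]$.
\end{proof}

\begin{exmp}\label{probability}
The monad $\mathbb D$ of finitely supported probability measures satisfies BC and has a weakly cartesian multiplication \cite{GoyPetrisan}. For a natural $\mu:D\to M$, the number $\mu_p(x)$ depends only on $p(x)$, and additively so. Hence $\mu$ is $c$ times the inclusion for some $c\geq0$, and it preserves the multiplication precisely when $c\in\{0,1\}$. So there are exactly two weak distributive laws of $\mathbb D$ over $\bbP_{\sV_\infty}$. The one with $c=1$ is the Kantorovich transport cost, and the other only records whether that cost is finite. Since $D$ is not analytic, it has no extension to $\sV_1\Rel$ at all.
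\end{exmp}

\section{The monads that distribute over all presheaf monads}

For the non-commutative case we need one more quantale. Let $\sW$ be the set of sup-preserving maps $P:[0,1]\to[0,1]$ with $P(y)\leq y$ for all $y$. With the pointwise order and composition of maps it is an integral quantale.

\begin{lem}\label{W}
There are no two quantale homomorphisms $h,h':\sW\to\sW$ whose images commute with each other elementwise.
\end{lem}

\begin{proof}
For $\varepsilon>0$ and $a\in[0,1]$ consider the elements
$$\sigma_\varepsilon(y)=\max(0,y-\varepsilon),\qquad p_a(y)=\min(y,a),\qquad q_a(y)=\begin{cases}y&\text{if }y>a,\\0&\text{otherwise}\end{cases}$$
of $\sW$. Suppose that $h,h'$ exist. The elements $B_\varepsilon=h'(\sigma_\varepsilon)$ are nilpotent, and their join is $\sk$, because the same holds for the $\sigma_\varepsilon$.

We claim that an idempotent $P\in\sW$ commuting with all $B_\varepsilon$ is $\bot$ or $\sk$. Suppose first that $z=P(y)$ satisfies $0<z<y$, and choose $\varepsilon$ with $B_\varepsilon(y)\geq z$. Then $B_\varepsilon(z)=P(B_\varepsilon(y))\geq P(z)=z$, which contradicts nilpotency. So $P(y)\in\{0,y\}$ for all $y$, and $P=q_a$ for some $a$. Assume that $a<1$. By nilpotency, for every $\varepsilon$ there is $u>a$ with $B_\varepsilon(u)\leq a$, and then
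$$B_\varepsilon(a)\leq B_\varepsilon(u)=B_\varepsilon(P(u))=P(B_\varepsilon(u))=0.$$
Hence $a=\sup_\varepsilon B_\varepsilon(a)=0$. This proves the claim.

In particular, all $h(p_a)$ and $h(q_a)$ lie in $\{\bot,\sk\}$. Since $p_a\vee q_a=\sk$ and $q_ap_a=\bot$, exactly one of $h(p_a)$, $h(q_a)$ equals $\sk$. Let $a=\sup\{b\mid h(p_b)=\bot\}$. As $h$ preserves joins, $h(p_a)=\bot$, and so $h(q_a)=\sk$. But $q_a=\bv_{b>a}q_b$. Hence $h(q_b)=\sk$, and thus $h(p_b)=\bot$, for some $b>a$, which is impossible.
\end{proof}

\begin{thm}\label{functors}
Let $T:\Set\to\Set$ be any functor.
\begin{itemize}
\item[\rm(1)] $T$ extends to $\sV\Rel$ for every frame $\sV$ if, and only if, $T$ is finitary and satisfies BC.
\item[\rm(2)] The following are equivalent:
\begin{itemize}
\item[\rm(i)] $T$ extends to the Kleisli category of every commutative monad;
\item[\rm(ii)] $T$ extends to $\sV\Rel$ for every commutative quantale $\sV$;
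\item[\rm(iii)] $T$ is analytic.
\end{itemize}
\item[\rm(3)] The following are equivalent:
\begin{itemize}
\item[\rm(i)] $T$ extends to the Kleisli category of every monad;
\item[\rm(ii)] $T$ extends to $\sV\Rel$ for every quantale $\sV$;
\item[\rm(iii)] $T\cong A\times(-)+E$ for some sets $A$ and $E$.
\end{itemize}
\end{itemize}
\end{thm}

\begin{proof}
(1) Necessity follows from Theorem \ref{finitary}, Proposition \ref{monotone} and Lemma \ref{BC}, and sufficiency is Proposition \ref{frames}.

In (2) and (3), the implication (i)$\Rightarrow$(ii) is trivial, and (iii)$\Rightarrow$(i) is Proposition \ref{sufficient}. In (2), (ii)$\Rightarrow$(iii) follows from Theorems \ref{finitary} and \ref{analytic}.

Assume (ii) of (3). By (2), $T$ is analytic, and we must exclude a summand $X^n/H$ with $n\geq2$. Suppose that there is one, and let $g\in T(n)$ be the class of the identity map in it. The extension to $\sW\Rel$ is monotone and hence given by a theory. For $i=1,2$, let $h_i(v)$ be the value of $\la g,-\ra$ on the function that is $v$ at $i$ and $\sk$ elsewhere. By condition 1, the maps $h_1,h_2:\sW\to\sW$ are monoid homomorphisms with commuting images.

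They also preserve joins. Given a family $(v_j)_{j\in J}$ in $\sW$, let $X$ arise from $n$ by replacing the point $i$ by $J$ copies, and let $f:X\to n$ be the projection. Let $\phi$ be $v_j$ on the $j$-th copy and $\sk$ at the other points. An element $s$ with $Tf(s)=g$ lies in the summand $X^n/H$, so its support has at most $n$ elements, and it projects onto $n$. Hence $s$ is the image of $g$ under a section of $f$. Condition 4 therefore reads $h_i(\bv_jv_j)=\bv_jh_i(v_j)$. This contradicts Lemma \ref{W}.
\end{proof}

\begin{thm}\label{monads}
Let $\bbT=(T,m,e)$ be any monad on $\Set$.
\begin{itemize}
\item[\rm(1)] $\bbT$ distributes weakly over $\bbP_{\sV}$ for every frame $\sV$ if, and only if, $T$ is finitary and satisfies BC, and $m$ is weakly cartesian. It distributes over all these monads if, and only if, $e$ is weakly cartesian as well.
\item[\rm(2)] The following are equivalent:
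\begin{itemize}
\item[\rm(i)] $\bbT$ distributes over every commutative monad;
\item[\rm(ii)] $\bbT$ distributes over $\bbP_{\sV}$ for every commutative quantale $\sV$;
\item[\rm(iii)] $\bbT$ is non-trivial and distributes weakly over $\bbP_{\sV}$ for every commutative quantale $\sV$;
\item[\rm(iv)] $\bbT$ is induced by an operad.
\end{itemize}
If $T$ is finitary, it suffices to consider the single quantale $\sV_1$ in {\rm(ii)} and {\rm(iii)}.
\item[\rm(3)] $\bbT$ distributes over every monad if, and only if, it distributes over $\bbP_{\sV}$ for every quantale $\sV$, and this holds if, and only if, $\bbT$ is induced by an operad with only nullary and unary operations.
\end{itemize}
\end{thm}

\begin{proof}
(1) follows from Theorem \ref{functors}(1), Proposition \ref{monotone}, Lemma \ref{BC} and Proposition \ref{frames}.

(2) Proposition \ref{sufficient} gives (iv)$\Rightarrow$(i), and (i)$\Rightarrow$(ii) is trivial. Under (ii) or (iii), $T$ is finitary by Theorem \ref{finitary}. From now on we use only that $T$ is finitary and the law over $\bbP_{\sV_1}$. By Theorem \ref{analytic}, $T$ is analytic. By Proposition \ref{monotone} and Lemma \ref{BC}, $m$ is weakly cartesian.

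Under (ii), $e$ is weakly cartesian too. Then $\supp e(x)=\{x\}$, so that $\bbT$ is non-trivial, and (iii) holds.

Assume (iii). Let $X^n/H$ be the summand of $T$ that contains the element $e_1(*)$ of $T1$, so that $e_X(x)=[x,\dots,x]$. Since $\bbT$ is non-trivial, $n\geq1$. For $X=n\times n$, form within this summand the element
$$\FT=\big[\,[(1,1),\dots,(1,n)],\ \dots,\ [(n,1),\dots,(n,n)]\,\big]\in TTX.$$
Its image in $TT1$ is $e_{T1}(e_1(*))$, so $m(\FT)$ lies again in the summand $X^n/H$. By (\ref{suppm}), its support is all of $X$. Hence $n^2\leq n$, and $n=1$. Thus $e$ is a coproduct injection and, in particular, weakly cartesian. Proposition \ref{operad} gives (iv).

(3) follows from (2), Theorem \ref{functors}(3) and Proposition \ref{sufficient}.
\end{proof}

Theorem \ref{monads}(2) shows that the commutative quantales determine the class of operads. Conversely, a single operad determines the class of commutative quantales, by a version of the Eckmann--Hilton argument. In particular, commutativity has to be assumed in Example 4.1(2) of the arXiv version of \cite{Tholen}.

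\begin{prop}\label{list}
The list monad $\mathbb L$ distributes over $\bbP_{\sV}$ if, and only if, $\sV$ is commutative.
\end{prop}

\begin{proof}
One direction is Proposition \ref{sufficient}. Let $\hL$ be an extension satisfying (M) and (U). It is monotone, so $\hL(f^\circ)=(Lf)^\circ$. On any alphabet containing the letter $x$, let $v_x$ denote the diagonal relation with entry $v$ at $x$ and $\sk$ elsewhere. If $f$ is a map of alphabets with $f^{-1}(x)=\{x\}$, then $v_x$ commutes with $f_\circ$ and $f^\circ$. Hence $\hL v_x$ commutes with $(Lf)_\circ$ and $(Lf)^\circ$.

{\em Step 1: on the alphabet $\{x,y\}$, one has $\hL v_x(xy,w)=\bot$ unless $w$ contains exactly one $y$.} Commutation with $(Lf)^\circ$ for the inclusion $f:\{x\}\to\{x,y\}$ excludes the words without $y$. Commutation with $(Lf)^\circ$ for $f:\{x,y_1,y_2\}\to\{x,y\}$, $f(y_i)=y$, gives
$$\hL v_x(xy,Lf(w'))=\hL v_x(xy_1,w')\vee\hL v_x(xy_2,w').$$
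Commutation with the graphs of the two sections of $f$ shows that $\hL v_x(xy_i,w')=\bot$ unless $w'$ is a word in $x$ and $y_i$. A word with two occurrences of $y$ has a preimage $w'$ containing both $y_1$ and $y_2$, and so it is excluded as well.

{\em Step 2: if $w$ contains exactly one $y$, then $\bv_{w'}\hL u_y(w,w')=u$.} Let $\tau:\{x,y\}\to L\{y\}$ send $x$ to the empty word and $y$ to the word $y$. Then $\hL u_y\circ\tau_\circ=\tau_\circ\circ u_y$. At $y$ this is (U), and at $x$ it holds because the empty word comes from $L\emptyset$. With (M) it follows that the map $d=m\cdot L\tau$, which deletes all letters $x$, satisfies $d_\circ\circ\hL u_y=\hL u_y\circ d_\circ$. Hence the join in question equals $\bv_{w'}\hL u_y(y,w')$, which is $u$ by (U).

Both steps remain valid with the roles of the two letters exchanged. Consequently
$$\bv_w(\hL u_y\circ\hL v_x)(xy,w)=v\otimes u\quad\text{and}\quad\bv_w(\hL v_x\circ\hL u_y)(xy,w)=u\otimes v.$$
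Since $u_y\circ v_x=v_x\circ u_y$, the two values agree.
\end{proof}

\section{Comparison with the ultrafilter monad}

The ultrafilter monad $\mathbb U$ distributes weakly over $\bbP_{\sV_1}$, by the extension that describes approach spaces with distances in $[0,1]$; see \cite{CleHof,Hofmann}. So finitarity cannot be dropped from Theorem \ref{analytic}. We now look at the {\em affine} monads, those with $T1\cong1$. Among them only the identity monad comes from an operad, and $\mathbb U$ turns out to be the universal example. B\"orger \cite{Borger} proved that every monad preserving finite coproducts has a unique monad morphism to $\mathbb U$, given by
$$\upsilon_X(t)=\{A\subseteq X\mid t\in TA\}.$$
The point of the next theorem is that the preservation of finite coproducts is forced by the law.

\begin{thm}\label{ultra}
For a non-trivial affine monad $\bbT$, the following are equivalent:
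\begin{itemize}
\item[\rm(i)] $T$ has a monotone extension to $\sV_1\Rel$ that satisfies {\rm(M)};
\item[\rm(ii)] $T$ satisfies BC and preserves finite coproducts, and $m$ is weakly cartesian.
\end{itemize}
The extension in {\rm(i)} is then unique, and its theory is $\la t,\phi\ra=\lim_{\upsilon(t)}\phi$. In particular, $\mathbb U$ is terminal among the non-trivial affine monads satisfying {\rm(i)}.
\end{thm}

\begin{proof}
(i)$\Rightarrow$(ii): By Lemma \ref{BC} and Theorem \ref{hofmann}, $T$ satisfies BC, $m$ is weakly cartesian, and the extension is given by a theory satisfying condition 5. One has $T\emptyset=\emptyset$, since otherwise $e_1(*)$ would come from $T\emptyset$ and every $e_X$ would be constant. As $T1\cong1$, the number $h(v)=\la t,v\ra$ does not depend on $t$. The map $h$ is monotone and preserves $0$ and $\oplus$, and $h(1)=1$ by Remark \ref{rules}(1). Moreover $\la e(x),\phi\ra=h(\phi(x))$, so that condition 5 for $\FT=Te(s)$ gives
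$$\la s,\phi\ra=\la s,h\cdot\phi\ra\qquad\text{and, in particular,}\qquad h\cdot h=h.$$
Suppose that $h(v)=1$ for all $v>0$. For $\phi(n)=1/n$ on $\{1,2,\dots\}$ we would then have $\la s,\phi\ra=h(1)=1$ for all $s$, whereas the infimum of these numbers is $0$ by condition 4. So Lemma \ref{linear} applies, and $h(v)=\min(1,cv)$ with $c\geq1$. Idempotency forces $c=1$.

Let $t\in TX$ and $A\subseteq X$, and write $\chi_A$ for the characteristic function of $A$. If $t\notin T(X\setminus A)$, then $\la t,\chi_A\ra=1$ by Remark \ref{rules}(1), and hence $\la t,\frac12\chi_A\ra\geq\frac12$ by condition 1. If $t$ were in neither $TA$ nor $T(X\setminus A)$, we would obtain
$$\textstyle\frac12=\la t,\frac12\ra=\la t,\frac12\chi_A\ra\oplus\la t,\frac12\chi_{X\setminus A}\ra=1.$$
Also, $TA\cap T(X\setminus A)=T\emptyset=\emptyset$. Thus $T$ preserves finite coproducts, and $\upsilon(t)$ is an ultrafilter. If $a\leq\phi\leq b$ on a member of $\upsilon(t)$, then $a=h(a)\leq\la t,\phi\ra\leq h(b)=b$. This proves the formula for the theory, and with it the uniqueness.

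(ii)$\Rightarrow$(i): Put $\la t,\phi\ra=\lim_{\upsilon(t)}\phi$. Conditions 1 and 2 hold because $\oplus$ is continuous and the order is closed. Conditions 3 and 5 hold because $\upsilon$ is a monad morphism and the limit map $U[0,1]\to[0,1]$ is a $\mathbb U$-algebra structure. For condition 4 we may assume that $\la t,f_!\phi\ra<1$. Then the image of $f$ belongs to $\upsilon(t)$. For every $\varepsilon>0$ there is a section $g$ of $f$ over this image with $\phi\cdot g\leq f_!\phi+\varepsilon$, and Remark \ref{rules}(2) applies. Theorem \ref{hofmann} now gives the extension.
\end{proof}

For instance, the monads of non-empty subsets, of proper filters and of finitely supported probability measures are affine and do not preserve finite coproducts. None of them has a flat associative lax extension to $\sV_1\Rel$.

Theorems \ref{functors} and \ref{monads} are displayed together in the chart below.

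\begin{center}
\renewcommand{\arraystretch}{1.35}
\begin{tabular}{|l|l|l|}
\hline
$\sV$ ranges over & $T$ extends to all $\sV\Rel$ & $\bbT$ distributes over all $\bbP_{\sV}$\\
\hline\hline
frames & finitary, BC & finitary, BC, $m$ and $e$ weakly cartesian\\
\hline
commutative quantales & analytic & induced by an operad\\
\hline
all quantales & $A\times(-)+E$ & induced by an operad with arities $\leq1$\\
\hline
\end{tabular}
\end{center}

\begin{rem}
\begin{itemize}
\item[(1)] The ultrafilter monad belongs to none of the three rows, by Example \ref{noultra}. A monad that has a flat associative lax extension for every commutative $\sV$ is trivial or comes from an operad. Every flat associative theory of infinitary convergence must therefore restrict the quantale.
\item[(2)] Proposition \ref{list} identifies the presheaf monads over which all operads distribute. We do not know whether an arbitrary monad on $\Set$ over which all operads distribute has to be commutative.
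\end{itemize}
\end{rem}

\end{document}
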